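\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\FD}{{\mathcal F}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\begin{document}

\title{Sharp bounds on collision and reaction rates in a two-species Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a Fermi-averaged collision rate can be from the Boltzmann average taken at the same mean energy. The results hold in two and three dimensions, for all masses, densities and temperatures of the two species. If $v\sigma$ is a convex function of the collision energy, the rate lies between that of a single filled Fermi sphere and the Boltzmann rate. For a completely arbitrary cross-section, it is at most $4.097$ times the Boltzmann rate in three dimensions and $e^2/2$ times in two. None of these bounds can be improved. For the Wigner threshold laws the deviation is shown to grow monotonically with degeneracy and, at equal degeneracy, with imbalance. The bounds extend to harmonic traps, where Fermi averaging lowers the $p$-wave loss rate of a single species by less than $4\%$ relative to a classical cloud of the same size.
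\end{abstract}

\maketitle

\section{Introduction}

Reactive fermionic molecules can now be cooled well below the Fermi temperature, and their two-body loss has been measured in this regime~\cite{DeMarco,Lin}. Such a measurement gives the product of relative velocity and cross-section, averaged over two Fermi distributions. To extract collision physics from it, one has to know how much of the result is due to the averaging.

For two species with arbitrary masses, densities and temperatures, this average was studied by Pikovski~\cite{Pikovski}. He expressed it through the distribution of relative energies, which he obtained in closed form at $T=0$ and numerically, from a double integral, at $T>0$. He observed that the deviation from a Boltzmann average is most pronounced in an imbalanced gas, and proposed an approximation without an error estimate. Later work has concentrated on particular processes, mostly $p$-wave loss in a single-component gas, and has included traps, weak interactions and the time evolution~\cite{He,GBY,GaoYan,Xu}. To our knowledge, no bound has been given that covers a general cross-section at a general temperature.

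Here we derive such bounds, with the best possible constants. The reference is a Boltzmann gas with the same mean energy. We prove three results: a two-sided bound for all convex or concave rates, an upper bound for all cross-sections, and monotonicity in degeneracy and imbalance for a class that contains the threshold laws. As in Ref.~\cite{Pikovski}, the gases are ideal and the final states are empty. Pauli blocking can only lower a rate, so the upper bounds also hold in its presence.

The closest mathematical work concerns sums of random vectors distributed uniformly on spheres or balls; balls correspond to $T=0$. Comparisons with a Gaussian are known there for powers~\cite{LO,KK,CST}, for bisubharmonic functions~\cite{BC}, and for tail probabilities~\cite{Pinelis}. Our first two results need no such restriction on the test function beyond convexity or positivity, and they hold at every temperature. The main tool is Stein's integration by parts~\cite{Stein}. Its combination with stochastic orderings appears, for integer-valued variables, in Ref.~\cite{DLU}.

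The notation is set up in Sec.~\ref{sec-rate}, and the three results are proved in Sec.~\ref{sec-bounds}. Section~\ref{sec-geom} treats low dimensions and traps, and Sec.~\ref{sec-thres} the threshold laws. The Appendices contain the remaining steps of the proofs.

\section{Averaged collision rate}
\label{sec-rate}

Consider a process $A+B\to f$ in $d$ dimensions, and put $k=d/2$. Unless stated otherwise, $d\ge2$. With $m$ the reduced mass and $v=|\vec v_A-\vec v_B|$, the collision energy is $E=mv^2/2$. We write $u(E)=v\sigma(E)$, where an anisotropic cross-section is understood to be averaged over the direction of incidence. The number of events per unit volume and time is $Kn_An_B$, with
\begin{equation}\label{K}
K=\av{u(E)}=\int_0^\infty u(E)F(E)\,E^{k-1}dE .
\end{equation}
This defines the distribution of relative energies $F$, normalized so that $\av{1}=1$.

Species $\alpha=A,B$ has the occupation numbers $[1+\exp(E_\alpha/T_\alpha-x_\alpha)]^{-1}$. The degeneracy parameter $x_\alpha=\mu_\alpha/T_\alpha$ increases as $T_\alpha/T_{F,\alpha}$ decreases, and $x_\alpha=\infty$ stands for a filled Fermi sphere. We define the kinetic temperature by
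\begin{equation}\label{Theta-a}
\Theta_\alpha=\frac{\av{E_\alpha}}{k}
=T_\alpha\frac{\FD_k(x_\alpha)}{\FD_{k-1}(x_\alpha)},
\end{equation}
where $\FD_j(x)=\Gamma(j+1)^{-1}\int_0^\infty t^j\,dt/(1+e^{t-x})$. It tends to $T_\alpha$ in the classical limit and equals $\mu_\alpha/(k+1)$ at $T_\alpha=0$.

It is convenient to use the independent vectors
\begin{equation}
\vec X_A=\sqrt m\,\vec v_A,\qquad \vec X_B=-\sqrt m\,\vec v_B .
\end{equation}
Their sum $\vec Z=\vec X_A+\vec X_B$ satisfies $E=Z^2/2$, and its probability density is $\Gamma(k)(2\pi)^{-k}F(Z^2/2)$. Each component of $\vec X_\alpha$ has the variance $\theta_\alpha=(m/m_\alpha)\Theta_\alpha$. Hence $\av{E}=k\Theta$, with
\begin{equation}\label{Theta}
\Theta=\theta_A+\theta_B=\frac{m_B\Theta_A+m_A\Theta_B}{m_A+m_B}.
\end{equation}
The probability density of $\vec X_\alpha$ is a function $g_\alpha(\epsilon_\alpha)$ of $\epsilon_\alpha=X_\alpha^2/2$. At every temperature,
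\begin{equation}\label{hyp}
g_\alpha\ \text{is nonincreasing and}\ \ln g_\alpha\ \text{is concave},
\end{equation}
with the convention $\ln0=-\infty$.

We compare $F$ with two distributions that have the same mean energy. These are the Maxwell--Boltzmann distribution and a single filled Fermi sphere,
\begin{align}
F_M(E)&=\frac{e^{-E/\Theta}}{\Gamma(k)\,\Theta^k},\label{FM}\\
F_S(E)&=\frac{k}{[(k+1)\Theta]^k}\quad\text{for } E<(k+1)\Theta,\label{FS}
\end{align}
with $F_S=0$ at higher energies. The corresponding rates are $K_M=\av{u}_M$ and $K_S=\av{u}_S$, and we assume that $\av{|u|}_M$ is finite. Both distributions are limits of $F$ at fixed $\Theta$. The first is reached for $x_A,x_B\to-\infty$, and the second at $T=0$ for $\theta_B/\theta_A\to0$.

\section{Bounds for fermions}
\label{sec-bounds}

In this section we use units in which $\Theta=1$.

\subsection{Two properties of the averages}

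A function of a vector will be called radial if it depends only on the length of the vector. The first property is a special case of Anderson's theorem~\cite{Anderson}.

{\em Overlap property.} If $\Psi$ is radial and monotone in the radius, then $\av{\Psi(\vec y+\vec X_\alpha)}$ is a radial function of $\vec y$ and is monotone in the same sense.

To see this, note that the density of $\vec X_\alpha$ is a positive superposition of uniform distributions on centered balls. If $\Psi$ is the indicator function of a centered ball, the average is therefore a superposition of overlap volumes of two balls at distance $|\vec y|$, and each of these is nonincreasing in $|\vec y|$. A bounded nonincreasing $\Psi$ is a constant plus a positive superposition of indicator functions. Unbounded $\Psi$ follow by truncation, and nondecreasing ones by a change of sign. Taking for $\Psi$ the density of the other species shows that $F$ is nonincreasing.

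The second property involves the Stein kernel~\cite{Stein}
\begin{equation}\label{kappa}
\kappa_\alpha(\epsilon)=\int_0^\infty\frac{g_\alpha(\epsilon+y)}{g_\alpha(\epsilon)}\,dy ,
\end{equation}
defined where $g_\alpha>0$. By Eq.~\eqref{hyp} the integrand is nonincreasing in $\epsilon$. So $\kappa_\alpha$ is bounded and nonincreasing. The function $\int_{X^2/2}^\infty g_\alpha(y)\,dy$ equals $\kappa_\alpha g_\alpha$, has the gradient $-\vec Xg_\alpha$, and decays at least like a Gaussian. An integration by parts gives
\begin{equation}\label{stein}
\av{\vec X_\alpha\cdot\vec W(\vec X_\alpha)}
=\av{\kappa_\alpha\,\nabla\cdot\vec W(\vec X_\alpha)}
\end{equation}
for any $C^1$ vector field $\vec W$ such that $\vec W$ and $\nabla\cdot\vec W$ are polynomially bounded. The choice $\vec W=\vec X$ shows that $\av{\kappa_\alpha}=\theta_\alpha$.

\subsection{Convex rates}

{\bf Result 1.} {\em For all masses, densities and temperatures, and for every $u$ that is convex on $(0,\infty)$,}
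\begin{equation}\label{R1}
K_S\le K\le K_M .
\end{equation}
{\em For concave $u$ both inequalities are reversed.}

We begin with the lower bound. Since $F$ is nonincreasing, it is a mixture of filled Fermi spheres. This means that $E$ is distributed as a product $\varepsilon\beta$, where $\varepsilon$ is a random Fermi energy and $\beta$ is independent of it, with density $k\beta^{k-1}$ on $(0,1)$. From $\av{E}=k$ and $\av{\beta}=k/(k+1)$ we get $\av{\varepsilon}=k+1$. Jensen's inequality for the average over $\varepsilon$ gives
\begin{equation}\label{jensen}
K=\av{u(\varepsilon\beta)}\ge\av{u((k+1)\beta)}=K_S .
\end{equation}

For the upper bound, let $y_+=\max(y,0)$ and define, for $s>0$,
\begin{equation}\label{D}
D(s)=\av{(E-s)_+}_M-\av{(E-s)_+}.
\end{equation}
The two means of $E$ agree, so $D$ is unchanged if $(E-s)_+$ is replaced by $(s-E)_+$. Up to a linear function, $u$ is a superposition of $(s-E)_+$ for $s\le1$ and $(E-s)_+$ for $s>1$, with the weight $u''(s)\,ds$. For convex $u$ this weight is a positive measure. Therefore
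\begin{equation}\label{peano}
K_M-K=\int_0^\infty D(s)\,u''(s)\,ds ,
\end{equation}
and it remains to prove $D\ge0$.

Fix $s$ and put $c=\av{(E-s)_+}_M$. In Appendix~\ref{app-stein} we construct a bounded $C^1$ solution $w$ of
\begin{equation}\label{ode}
Ew'+(k-E)\,w=c-(E-s)_+ ,
\end{equation}
and show that
\begin{equation}\label{psi}
\psi(E)=Ew'+kw
\end{equation}
is bounded and, for $k\ge1$, nondecreasing. The field $\vec W(\vec Z)=\frac12w(E)\vec Z$ has $\nabla\cdot\vec W=\psi$ and $\vec Z\cdot\vec W=Ew$. Apply Eq.~\eqref{stein} to $\vec X_A$ at fixed $\vec X_B$, then to $\vec X_B$ at fixed $\vec X_A$, and add the results:
\begin{equation}
\av{Ew}=\av{(\kappa_A+\kappa_B)\,\psi(E)} .
\end{equation}
Averaging Eq.~\eqref{ode} gives $D(s)=\av{\psi}-\av{Ew}$. Because $\av{\kappa_A+\kappa_B}=\Theta=1$, this is
\begin{equation}\label{cov}
D(s)=-\sum_{\alpha=A,B}{\rm Cov}\bigl(\kappa_\alpha,\psi(E)\bigr).
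\end{equation}
In the term with $\alpha=A$, average first over $\vec X_B$. By the overlap property, $\psi(E)$ then becomes a nondecreasing function $\bar\psi(\epsilon_A)$. With $\epsilon'$ an independent copy of $\epsilon=\epsilon_A$, the covariance is
\begin{equation}
\tfrac12\bigl\langle[\kappa_A(\epsilon)-\kappa_A(\epsilon')]
[\bar\psi(\epsilon)-\bar\psi(\epsilon')]\bigr\rangle\le0 ,
\end{equation}
since $\kappa_A$ is nonincreasing. The same holds for $\alpha=B$. Thus $D\ge0$, and Eq.~\eqref{R1} is proved.

The positivity of $D$ also controls rates that are neither convex nor concave. Let $u$ be $C^2$ on $[0,\infty)$ with polynomially bounded $u''$. Then Eq.~\eqref{peano} still holds, and the area under $D$ is known exactly (Appendix~\ref{app-moments}). The mean value theorem gives an energy $\xi$ such that
\begin{equation}\label{mvt}
K=K_M-\frac{k(k+1)}{2}\bigl(\chi_A\theta_A^2+\chi_B\theta_B^2\bigr)\,u''(\xi).
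\end{equation}
Here $\chi_\alpha=1-\FD_{k+1}\FD_{k-1}/\FD_k^2$, evaluated at $x_\alpha$. It vanishes in the classical limit and equals $1/(k+2)$ at $T_\alpha=0$. Upper and lower bounds on $u''$ thus translate into bounds on $K$.

\subsection{Arbitrary cross-sections}

{\bf Result 2.} {\em For all masses, densities and temperatures, $F(E)\le C_kF_M(E)$ at every energy. Hence, for every cross-section,}
\begin{equation}\label{R2}
K\le C_kK_M,\qquad C_k=\frac{\Gamma(k+1)\,e^{k+1}}{(k+1)^k}.
\end{equation}
{\em The constant is the smallest possible. In three dimensions it is $C_{3/2}=4.0970$.}

The proof optimizes over test functions, following an idea of Eaton and Pinelis, in whose tail bounds the same numbers $C_k$ occur~\cite{EP}. Let $\phi\ge0$ be convex. Since $F$ is nonincreasing, Result~1 gives
\begin{equation}\label{test}
F(s)\int_0^s\phi(E)\,E^{k-1}dE\le\av{\phi}\le\av{\phi}_M .
\end{equation}

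For $s\ge k+1$, put $a=s-k-1$ and choose $\phi=E\,(1-a/E)_+^k$. This function is convex for $k\ge1$: it vanishes up to $E=a$, and beyond that point it increases, with
\[
\phi''=k(k-1)\,a^2E^{-3}(1-a/E)^{k-2}\ge0 .
\]
Since $\phi E^{k-1}=(E-a)_+^k$, Eq.~\eqref{test} becomes
\begin{equation}
F(s)\,(k+1)^k\le\frac{\Gamma(k+1)}{\Gamma(k)}\,e^{-a},
\end{equation}
which is $F(s)\le C_kF_M(s)$.

For $s<k+1$, choose $\phi=E^{j-k}$ with $0<j<k$. Then Eq.~\eqref{test} reads
\begin{equation}
F(s)/F_M(s)\le\Gamma(j+1)\,e^s s^{-j}.
\end{equation}
If $s>1$ we take $j=s-1$, and the right side is $C_j$. If $s\le1$ we let $j\to0$, and it is at most $e=C_0$. Finally $C_j\le C_k$, because the convexity of $\ln\Gamma$ implies
\begin{equation}
\frac{d\ln C_j}{dj}=\frac{\Gamma'(j+2)}{\Gamma(j+2)}-\ln(j+1)\ge0 .
\end{equation}
This proves Eq.~\eqref{R2}.

The ratio $F_S/F_M$ tends to $C_k$ as $E$ approaches $k+1$ from below. The bound is therefore approached by a strongly imbalanced gas at $T=0$ with a narrow resonance just below the Fermi edge. Since $C_kF_M$ dominates $F$, the rate $K$ converges to $K_M$ and to $K_S$ in the two limits described in Sec.~\ref{sec-rate}. So Eq.~\eqref{R1} is also sharp, for each $u$ separately. No lower bound of the form \eqref{R2} exists, because at $T=0$ the function $F$ vanishes above a finite energy.

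\subsection{Degeneracy and imbalance}

Suppose now that $u$ is $C^3$ on $[0,\infty)$, with polynomially bounded derivatives, and that
\begin{equation}\label{class}
Eu'''+(k+1)\,u''\ge0 .
\end{equation}
The function $U(\vec Z)=u(Z^2/2)$ has the Laplacian $\nabla^2U=2(Eu''+ku')$, so this condition says that $\nabla^2U$ is nondecreasing in the radius. It also says that $E^{k+1}u''$ is nondecreasing, so $u$ is convex. We measure the imbalance by $\delta=|\theta_A-\theta_B|/\Theta$.

{\bf Result 3.} {\em Assume Eq.~\eqref{class}. (a) At fixed $\theta_A$ and $\theta_B$, the deviation $K_M-K$ is a nondecreasing function of $x_A$ and of $x_B$. (b) At fixed $\Theta$ and fixed $x_A=x_B$, it is a nondecreasing function of $\delta$.}

For (a), write $H(\vec y)=\av{U(\vec y+\vec X_B)}=h(y^2/2)$, so that $K=\av{h(\epsilon_A)}$. By the overlap property, $\nabla^2H$ is nondecreasing in the radius. By Gauss's theorem, $h'(y^2/2)$ is $1/d$ times the mean of $\nabla^2H$ over the ball of radius $|\vec y|$. Hence $h$ is convex. Appendix~\ref{app-order} shows that the Fermi average of a convex function of $\epsilon_A$ is nonincreasing in $x_A$ when $\av{\epsilon_A}$ is held fixed. The same argument applies to $x_B$.

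For (b), write $\vec Z=\sqrt\lambda\,\vec Y+\sqrt{1-\lambda}\,\vec Y'$ with $\lambda=(1+\delta)/2$. The vectors $\vec Y$ and $\vec Y'$ are independent and have the same Fermi distribution, with unit variance per component. Let $\kappa$ and $\kappa'$ be the values of the kernel \eqref{kappa} at $\vec Y$ and $\vec Y'$. Differentiating under the average and using Eq.~\eqref{stein} gives
\begin{equation}
\frac{dK}{d\lambda}=\tfrac12\av{(\kappa-\kappa')\,\nabla^2U(\vec Z)} .
\end{equation}
Exchanging $\vec Y$ and $\vec Y'$ turns $\vec Z$ into a vector $\vec Z'$ and leaves the average unchanged. Therefore
\begin{equation}\label{swap}
\frac{dK}{d\lambda}=\tfrac14\bigl\langle(\kappa-\kappa')
[\nabla^2U(\vec Z)-\nabla^2U(\vec Z')]\bigr\rangle .
\end{equation}
Now $Z^2-Z'^2=\delta\,(Y^2-Y'^2)$, the kernel is nonincreasing, and $\nabla^2U$ is nondecreasing. The product in Eq.~\eqref{swap} is thus never positive, which proves (b).

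For $x_A=x_B$ one has $\theta_A/\theta_B=(m_B/m_A)^2(n_A/n_B)^{2/d}$, the squared ratio of the Fermi velocities. Part (b) therefore turns the observation of Ref.~\cite{Pikovski} about imbalanced gases into an exact statement whenever the two species have the same $T/T_F$. This includes every mixture at $T=0$, where for bisubharmonic $U$ it is contained in Ref.~\cite{BC}.

\section{Low dimensions and traps}
\label{sec-geom}

In two dimensions the results hold with $k=1$ and $C_1=e^2/2=3.6945$. The step from Eq.~\eqref{ode} to Eq.~\eqref{R1} then reduces to a comparison with the exponential distribution that is familiar from reliability theory~\cite{BP}.

Two is the lowest dimension in which Result~1 holds. For small $s$, the inequality $D(s)\ge0$ requires $F(0)\le F_M(0)$. For two equal Fermi spheres in $d=2$ this is an equality. (The proof works for any number of summands, and for discs this special case is the slicing inequality of Ref.~\cite{OP}.) In $d=1$, two equal Fermi seas give $F(0)/F_M(0)=\sqrt{\pi/3}>1$, so the upper bound in Eq.~\eqref{R1} fails.

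In a trap of any shape, the local density approximation allows all three results to be applied at each point. A global statement is possible if both species occupy the same harmonic trap, with common frequencies $\omega_1,\dots,\omega_d$. The semiclassical occupation numbers then depend only on the length of the $2d$-dimensional vectors
\begin{equation}
\vec X_{A,B}=\pm\sqrt m\,(\vec v,\omega_1r_1,\dots,\omega_dr_d)_{A,B}.
\end{equation}
The preceding sections apply to these vectors with $k=d$. The number of events per unit time is
\[
{\mathcal R}=N_AN_B\av{\delta^{d}(\vec r_A-\vec r_B)\,u},
\]
with $N_\alpha$ the particle numbers. The delta function restricts $\vec Z$ to its $d$ velocity components, where $Z^2/2$ is the collision energy. Inserting the density $\Gamma(d)(2\pi)^{-d}F$ of $\vec Z$ and integrating over these components gives
\begin{equation}\label{trap}
{\mathcal R}=N_AN_B\,\omega_1\cdots\omega_d
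\Bigl(\frac{m}{2\pi}\Bigr)^{d/2}\frac{\Gamma(d)}{\Gamma(d/2)}
\Bigl\langle\frac{u(E)}{E^{d/2}}\Bigr\rangle_{k=d}.
\end{equation}
Results 1--3 therefore hold for ${\mathcal R}$, with $k=d$ and with $u$ replaced by $E^{-d/2}u$. The Boltzmann reference consists of classical clouds with the same particle numbers and mean energies, and hence the same root-mean-square sizes. For an arbitrary cross-section, ${\mathcal R}/{\mathcal R}_M$ is at most $C_3=3e^4/32=5.119$ in a three-dimensional trap, and at most $C_2=2e^3/9=4.463$ in a two-dimensional one.

\section{Threshold laws}
\label{sec-thres}

Near threshold $u\propto E^q$. In three dimensions, $q=\ell$ for a barrierless reaction in the $\ell$-th partial wave, and $q=2\ell+1/2$ for elastic scattering by short-range forces~\cite{Sadeghpour}. We write
\begin{equation}
K=R\,K_M,\qquad K_M\propto\Theta^q .
\end{equation}
The ratio $R$ depends only on $x_A$, $x_B$ and $\theta_A/\theta_B$. A Boltzmann average at the actual temperatures has $\Theta$ replaced by $T_*=(m_BT_A+m_AT_B)/(m_A+m_B)$, and $K$ differs from it by the factor $R\,(\Theta/T_*)^q$. The part that diverges or vanishes as $T\to0$ is thus explicit, and the rest is contained in $R$.

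The power $E^q$ is concave for $0\le q\le1$ and convex otherwise. By Result~1, for every $q>-k$ the ratio $R$ lies between $1$ and
\begin{equation}\label{RS}
R_S=\frac{(k+1)^q\,\Gamma(k+1)}{\Gamma(k+q+1)},
\end{equation}
and it comes arbitrarily close to both values.

To apply Result~3, we regularize the power as $u=(E+\eta)^q$ with $\eta>0$. The left side of Eq.~\eqref{class} is then
\begin{equation}
q(q-1)(E+\eta)^{q-3}\bigl[(q+k-1)E+(k+1)\eta\bigr].
\end{equation}
For $q\ge1-k$ it has a fixed sign, so either $u$ or $-u$ satisfies the condition. The limit $\eta\to0$ follows by monotone convergence. Hence $|R-1|$ is nondecreasing in each $x_\alpha$ at fixed $\theta_A/\theta_B$, and in $\delta$ at fixed $x_A=x_B$. In three dimensions this covers all $q\ge-1/2$, down to unitary scattering.

The window can be narrowed at finite temperature. Raise both degeneracies to $x=\max(x_A,x_B)$, and then let $\delta\to1$. Neither step reduces $|R-1|$, and only one species is left in the average. So $R$ lies between $1$ and
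\begin{equation}\label{Rx}
R(x)=\frac{\FD_{k+q-1}(x)\,\FD_{k-1}(x)^{q-1}}{\FD_k(x)^q}.
\end{equation}
For a balanced mixture or a single species, $\theta_A=\theta_B$ and $x_A=x_B$. In this case $R$ moves monotonically, as $T/T_F$ is lowered, from $1$ to the value (Appendix~\ref{app-moments})
\begin{equation}\label{Rbal}
R_{\rm bal}=R_S\,\frac{2^q\,\Gamma(k+q+\frac12)\,\Gamma(2k+1)}
{\Gamma(k+\frac12)\,\Gamma(2k+q+1)} .
\end{equation}
For a three-dimensional harmonic trap the same statements hold with $k=3$ and $q$ replaced by $q-3/2$. The monotonicity again covers all $q\ge-1/2$. Table~\ref{tab} lists the values of Eqs.~\eqref{RS} and \eqref{Rbal}.

\begin{table}[t]
\caption{Sharp limits of the ratio $R$ of Fermi and Boltzmann rates in three dimensions, to three decimals. For any mixture $R$ lies between $1$ and $R_S$; for a balanced gas it lies between $1$ and $R_{\rm bal}$. Elastic rates do not include Pauli blocking.}
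\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & & \multicolumn{2}{c}{uniform} & \multicolumn{2}{c}{trapped}\\
process & $q$ & $R_{\rm bal}$ & $R_S$ & $R_{\rm bal}$ & $R_S$\\
\hline
unitary $s$-wave & $-1/2$ & 0.951 & 0.841 & 0.750 & 0.375\\
$s$-wave reaction & $0$ & 1 & 1 & 0.826 & 0.564\\
$s$-wave elastic & $1/2$ & 1.019 & 1.051 & 0.900 & 0.750\\
$p$-wave reaction & $1$ & 1 & 1 & 0.961 & 0.903\\
$d$-wave reaction & $2$ & 0.857 & 0.714 & 1.014 & 1.032\\
$p$-wave elastic & $5/2$ & 0.751 & 0.547 & 1 & 1
\end{tabular}
\end{ruledtabular}
\end{table}

For trapped identical fermions with $p$-wave loss, the situation of Ref.~\cite{DeMarco}, we obtain
\begin{equation}
0.9607\le{\mathcal R}/{\mathcal R}_M\le1
\end{equation}
at every temperature. A larger suppression, measured relative to a classical cloud with the same particle number and size, cannot be caused by the equilibrium Fermi distribution of the reactants. Reference~\cite{He} reached a related conclusion from a calculation for KRb.

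At $T=0$ the approximation proposed in Ref.~\cite{Pikovski} coincides with $F_S$. By Result~1, it is a lower bound for every convex rate and an upper bound for every concave one. For $p$-wave elastic collisions in a uniform balanced gas, the exact rate exceeds it by $R_{\rm bal}/R_S=1.371$.

\section{Conclusions}

Once the Boltzmann average is taken at the kinetic temperature $\Theta$, the remaining effect of Fermi averaging is bounded uniformly in the masses, densities and temperatures. Its sign is set by the curvature of $v\sigma$ as a function of energy. For convex or concave rates it is largest for a single filled Fermi sphere, and the same distribution gives the largest enhancement that any cross-section can have. For the threshold laws the effect is monotone in the degeneracies and, at equal degeneracy, in the imbalance.

Results 1 and 2 use nothing about the distributions except isotropy and Eq.~\eqref{hyp}, so they also apply to some states out of equilibrium. For example, $p$-wave loss in a uniform gas without elastic collisions~\cite{GaoYan} multiplies the occupation numbers by $\exp[-a(t)-b(t)E_\alpha]$ with $b\ge0$. This preserves Eq.~\eqref{hyp}, and the bounds hold at all times. Interaction effects on the distributions, and lower bounds in the presence of Pauli blocking, are not covered.

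\appendix

\section{The auxiliary function}
\label{app-stein}

With $\Theta=1$ and $c=\av{(E-s)_+}_M$, Eq.~\eqref{ode} is solved by
\begin{equation}\label{w}
w(E)=\frac{e^E}{E^k}\int_0^E\bigl[c-(y-s)_+\bigr]\,y^{k-1}e^{-y}\,dy .
\end{equation}
By Eqs.~\eqref{ode} and \eqref{psi}, $\psi=c-(E-s)_++Ew$, which is continuous.

For $E\le s$, rescaling the integration variable gives $w=c\int_0^1t^{k-1}e^{E(1-t)}dt$. This is smooth at $E=0$, and
\begin{equation}\label{psi1}
\psi(E)=c\Bigl[1+E\int_0^1t^{k-1}e^{E(1-t)}\,dt\Bigr]
\end{equation}
is increasing.

For $E\ge s$, we use that the integral in Eq.~\eqref{w} vanishes when it is extended to infinity. Thus
\begin{equation}
Ew=E^{1-k}e^E\int_E^\infty(y-s-c)\,y^{k-1}e^{-y}\,dy .
\end{equation}
Integrating the term $y^ke^{-y}$ by parts gives $Ew=E-c'J(E)$, where
\begin{align}
c'&=c+s-k=\av{(s-E)_+}_M>0,\\
J(E)&=\int_0^\infty(1+t/E)^{k-1}e^{-t}\,dt .
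\end{align}
It follows that
\begin{equation}\label{psi2}
\psi(E)=c+s-c'J(E).
\end{equation}
For $k\ge1$ the function $J$ is positive and nonincreasing. Equations~\eqref{psi1} and \eqref{psi2}, with continuity at $E=s$, show that $\psi$ is bounded and nondecreasing on $[0,\infty)$. Since $w\to1$ at large $E$, the function $w$ is bounded as well. This is the only step of Result~1 that needs $d\ge2$.

\section{Ordering of Fermi distributions}
\label{app-order}

We use the crossing argument of Ref.~\cite{KN}. Let
\begin{equation}
g_i(\epsilon)=\frac{c_i}{1+e^{a_i\epsilon-x_i}},\qquad i=1,2,
\end{equation}
with $x_1<x_2<\infty$, have the same normalization and the same mean with respect to $\epsilon^{k-1}d\epsilon$. The ratio $(1+e^{y-x_1})/(1+e^{y-x_2})$ increases with $y$. Hence the mean of $y=a_i\epsilon$ is larger for $i=2$, and $a_2>a_1$.

The difference $g_2-g_1$ has the sign of
\begin{equation}
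c_2-c_1+c_2e^{a_1\epsilon-x_1}-c_1e^{a_2\epsilon-x_2}.
\end{equation}
The derivative of this expression changes sign at most once, from positive to negative, and the expression tends to $-\infty$. So the set where $g_2>g_1$ is a bounded interval, and it is not empty because the normalizations agree.

Let $h$ be convex, and let $l$ be the linear function that equals $h$ at the ends of this interval. Then $(h-l)(g_2-g_1)\le0$ everywhere. The average of $l$ is the same for both distributions, so $\av{h}_2\le\av{h}_1$. For $x_2=\infty$ the same inequality follows from the argument that led to Eq.~\eqref{jensen}.

\section{Moments}
\label{app-moments}

For one species, with $t_\alpha=(m/m_\alpha)T_\alpha$,
\begin{equation}\label{mom}
\av{\epsilon_\alpha^q}=t_\alpha^q\,\frac{\Gamma(k+q)}{\Gamma(k)}\,
\frac{\FD_{k+q-1}(x_\alpha)}{\FD_{k-1}(x_\alpha)} .
\end{equation}
Dividing by the Boltzmann value $\theta_\alpha^q\,\Gamma(k+q)/\Gamma(k)$ gives Eq.~\eqref{Rx}. For $q=2$, Eq.~\eqref{mom} reads $\av{\epsilon_\alpha^2}=k(k+1)\theta_\alpha^2(1-\chi_\alpha)$.

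Since $E=\epsilon_A+\epsilon_B+\vec X_A\cdot\vec X_B$ and $\av{(\vec X_A\cdot\vec X_B)^2}=2k\theta_A\theta_B$, we have
\begin{equation}
\av{E^2}=k(k+1)\bigl(\Theta^2-\chi_A\theta_A^2-\chi_B\theta_B^2\bigr).
\end{equation}
Integrating Eq.~\eqref{D} over $s$ gives $\int_0^\infty D\,ds=\frac12(\av{E^2}_M-\av{E^2})$, which is the coefficient in Eq.~\eqref{mvt}.

For two equal Fermi spheres, $F$ is proportional to the overlap volume of two equal balls,
\begin{equation}
F(E)\propto\int_{\sqrt{E/E_0}}^1(1-y^2)^{k-1/2}\,dy,
\end{equation}
for $E<E_0=2(k+1)\Theta$. Integrating over $E$ first yields
\begin{equation}
\av{E^q}=E_0^q\,\frac{k}{k+q}\,
\frac{B(k+q+\frac12,k+\frac12)}{B(k+\frac12,k+\frac12)},
\end{equation}
with $B$ the beta function. This is Eq.~\eqref{Rbal}.

\end{document}
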